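# Möbius functions of lattices and the growth of minimal monomial resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lattice with $n$ elements has Möbius number and total Betti number at most $n^{O(\log\log n)}$. The best previous bound known to us for this problem of Lovász and Stanley is $n^{O(\log n)}$. For geometric lattices we prove the polynomial bound $n^4$. We also settle, in the negative, the conjecture of Hibi, Kimura and Murai that the Betti sequence of a pure monomial resolution is the $f$-vector of a simplicial complex. We determine the exponent that replaces the Kruskal–Katona exponent for such sequences. Two of the arguments are phrased in Clark and Tchernev's language, treating an arbitrary minimal resolution as a labelled poset of cells.

## 1. Results

Fix a field $\Bbbk$. For $x<y$ in a finite lattice $L$, put
$$b_i(x,y)=\dim_\Bbbk\widetilde H_{i-2}\big((x,y);\Bbbk\big),$$
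where the open interval is identified with its order complex. Put $b_0(x,x)=1$ and $b_i(x,x)=0$ for $i>0$. Hall's theorem gives $\mu(x,y)=\sum_i(-1)^ib_i(x,y)$. We write
$$T_r(L)=\sum_{x\le y}b_r(x,y).$$
If $L$ is the lcm-lattice of a monomial ideal $I$ in a polynomial ring $S$, then by [GPW]
$$\beta_i(S/I)=\sum_{y\in L}b_i(\hat0,y).\tag{1}$$

### The Lovász–Stanley problem

How large can $|\mu(\hat0,\hat1)|$ be for a lattice with $n$ elements? Stanley poses this question, which he credits to Lovász, in the exercises to Chapter 3 of [St]. Lattices of subspaces of finite vector spaces achieve $n^{2-\varepsilon}$, and he suggests that this is best possible.

For general posets the maximum is exponential in $n$ (Ziegler [Zi]; see Kozlov [Ko] for Betti numbers). For lattices the following bounds were known.

* Ziegler [Zi] proved a subexponential bound.
* The inclusion–exclusion formulas of Goaoc, Matoušek, Paták, Safernová and Tancer [GMPST] give $n^{O(\log^2n)}$.
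* Meshulam [Me] proved that $b_r(\hat0,\hat1)\neq0$ forces $n\ge2^r$. Counting chains then gives $n^{O(\log n)}$.

We reduce the exponent from $\log n$ to $\log\log n$.

**Theorem A.** *Let $L$ be a lattice with $n\ge2$ elements. For every $r\ge1$,*
$$T_r(L)\le n^{3+2\ln r}\big((r+1)\ln n\big)^r .$$
*Moreover,*
$$\sum_{x\le y}|\mu(x,y)|\ \le\ \sum_{r\ge0}T_r(L)\ \le\ n^{\,5+4\log_2\log_2n}.$$

For fixed $r$ the exponent of $n$ is logarithmic in $r$, whereas counting chains gives an exponent linear in $r$. By (1), the last bound also holds for the total Betti number of any monomial ideal whose lcm-lattice has $n$ elements.

For geometric lattices, which include Stanley's examples, the growth is polynomial.

**Theorem B.** *A simple matroid with $n$ flats has at most $n^4$ independent sets, and the exponent $4$ in this statement is best possible. Consequently, a geometric lattice with $n$ elements satisfies $\sum_y|\mu(\hat0,y)|\le n^4$.*

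These theorems do not finish the Lovász–Stanley problem. We do not obtain a polynomial bound for all lattices, or the exponent $2$ for geometric ones.

### The Hibi–Kimura–Murai conjecture

A minimal resolution is *pure* if each of its free modules is generated in a single degree. The *Betti sequence* of $I$ is $(\beta_1(S/I),\beta_2(S/I),\dots)$.

Hibi, Kimura and Murai [HKM, Conjecture 1.10] conjectured that the Betti sequence of a monomial ideal with a pure resolution is the $f$-vector of a simplicial complex. They proved this for linear resolutions, for ideals of even-dimensional cyclic polytopes, and whenever $\operatorname{pd}I\le2$. They also showed that it can fail without purity.

The Kruskal–Katona theorem implies that a complex with $N$ faces of cardinality $d$ has at most $N^{(d+1)/d}$ faces of cardinality $d+1$. The conjecture would therefore give $\beta_{d+1}\le\beta_d^{(d+1)/d}$. We show that the correct exponent is $2$ for every $d$.

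**Theorem C.** *Write $\beta_i=\beta_i(S/I)$.*

1. *Every monomial ideal satisfies $\beta_{d+1}\le\binom{\beta_d}{2}$ for all $d\ge1$.*
2. *For all integers $d\ge2$, $s\ge1$ and $q\ge2$, there is a squarefree monomial ideal $I$ with a pure resolution and $\operatorname{pd}I=d+1$ such that*
$$\beta_i=\gamma_i\,q^{s+i}\quad(1\le i\le d),\qquad\beta_{d+1}=q^{2s+d+1}.$$
*The positive integers $\gamma_i$ do not depend on $q$.*

*Hence the conjecture fails in every projective dimension at least $3$. The exponent $2$ in part 1 is best possible for every $d\geq 2$, even for pure resolutions.*

### Method

Clark and Tchernev [CT] showed that every minimal monomial resolution is supported on a labelled poset whose elements behave like cells. Cellular arguments, such as the acyclicity criterion and acyclic covers, then apply to all minimal resolutions.

We use this language twice. In Section 2, an acyclic cover shows that cells have facets opposite to any prescribed element. This is the basis of Theorem A. In Section 4, we glue many copies of the poset of one resolution to obtain another. We need only the labelled poset and its chain complex, and not the further fact that lower sets can be made homology spheres. Theorem B has a separate elementary proof.

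## 2. Cells and opposite facets

Let $F$ be a multigraded complex of free $S$-modules with a homogeneous basis. Call the basis elements *cells*. The *rank* of a cell $e$ is its homological degree, and its *label* $m_e$ is its multidegree, written as a monomial. Then
$$\partial e=\sum_fc_{ef}\,\frac{m_e}{m_f}\,f,\qquad c_{ef}\in\Bbbk .$$
Call $f$ a *facet* of $e$ if $c_{ef}\ne0$. This relation generates the incidence poset of [CT].

Let $\overline F$ be the complex of vector spaces obtained by setting all variables equal to $1$. For a monomial $u$, the degree-$u$ strand of $F$ is isomorphic to the subcomplex $\overline F_{\le u}$ spanned by the cells whose labels divide $u$. This gives the following standard facts [BS, PV, CT].

* $F$ is a resolution if and only if every $\overline F_{\le u}$ is exact in positive ranks.
* If $F$ resolves $S/I$ and $u\in I$, then $\overline F_{\le u}$ is exact in all ranks.
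* A resolution is minimal if and only if no cell has a facet with the same label.

Now let $L$ be a finite lattice and fix $x<\hat1$. In $S=\Bbbk[t_w:w\ge x]$ define
$$m_z=\prod_{w\ge x,\ w\not\ge z}t_w\quad(z\ge x),\qquad I_x=(m_z:z>x).$$
Then $m_x=1$ and $\operatorname{lcm}(m_z,m_{z'})=m_{z\vee z'}$. Also, $m_z$ divides $m_{z'}$ exactly when $z\le z'$.

**Lemma 1** (cf. [GPW]). *The minimal resolution of $S/I_x$ has $b_i(x,y)$ cells of rank $i$ and label $m_y$ for each $y\ge x$, and no other cells.*

*Proof.* Take the augmented chain complex of the order complex of $(x,\hat1]$. Give a chain with $i$ elements rank $i$, and label it by $m_z$, where $z$ is its largest element. Label the empty chain by $1$.

For any monomial $u$, the set $\{z>x:m_z\mid u\}$ is empty or has a maximum. So these labelled chains form a free resolution of $S/I_x$.

After tensoring with $\Bbbk$, the part of degree $m_y$, for $y>x$, is spanned by the chains with largest element $y$. It is the reduced chain complex of $(x,y)$, with rank $i$ corresponding to dimension $i-2$. This computes $\operatorname{Tor}^S(S/I_x,\Bbbk)$ as claimed. ∎

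The next lemma is a homological form of Weisner's theorem, in the spirit of [BW].

**Lemma 2 (opposite facets).** *Let $i\ge1$. If $x<a\le y$, then*
$$b_i(x,y)\le\sum_{\substack{x\le z<y\\ z\vee a=y}}b_{i-1}(x,z).\tag{2}$$
*If $x\le c<y$, then*
$$b_i(x,y)\le\sum_{\substack{x<z\le y\\ z\wedge c=x}}b_{i-1}(z,y).\tag{3}$$

*Proof.* Let $F$ be the minimal resolution of $S/I_x$, and put $K_w=\overline F_{\le m_w}$. This complex is exact for every $w>x$.

We claim that any sum $K_{w_1}+\dots+K_{w_p}$ with all $w_j\in[a,y]$ is exact. The $K_w$ are spanned by subsets of one basis, so
$$(K_{w_1}+\dots+K_{w_{p-1}})\cap K_{w_p}=\sum_{j<p}K_{w_j\wedge w_p}.$$
Since $w_j\wedge w_p\in[a,y]$, the claim follows by induction on $p$ and the Mayer–Vietoris sequence.

Thus $Q=\sum_{a\le w<y}K_w$ is exact, where $Q=0$ if $a=y$. Hence $K_y/Q$ is exact. It has a basis consisting of the cells whose label $m_z$ satisfies $z\vee a=y$.

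Let $V\subseteq K_y/Q$ be the span of the cells of rank $i$ and label $m_y$. By minimality, no boundary in $K_y/Q$ involves a cell of label $m_y$. Therefore
$$V\cap\ker\partial=V\cap\operatorname{im}\partial=0 .$$
So $\partial$ embeds $V$ in the span of the cells of rank $i-1$ whose labels $m_z$ satisfy $z<y$ and $z\vee a=y$. By Lemma 1, this proves (2). Applying (2) to the opposite lattice gives (3). ∎

For completeness, we deduce Meshulam's bound.

**Lemma 3** ([Me]). *If $b_r(x,y)\ne0$, then $|[x,y]|\ge2^r$.*

*Proof.* The case $r=0$ is trivial. For $r\ge1$, inequality (2) with $a=y$ gives $c<y$ with $b_{r-1}(x,c)\ne0$. Then (3) gives $z\not\le c$ with $b_{r-1}(z,y)\ne0$. The intervals $[x,c]$ and $[z,y]$ are disjoint, and induction applies to both. ∎

## 3. Proof of Theorem A

We apply (2) and (3) repeatedly, shrinking an interval until it is a single point. A step of type (2) can be reversed once $a$ is known, because $y=z\vee a$. We therefore want to choose $a$ from a short list depending only on $x$, or $c$ from a short list depending only on $y$. The following lemma supplies lists that can fail only a few times along any chain.

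**Lemma 4.** *Let $|L|=n\ge2$ and let $j\ge1$ be an integer. There are sets $A_j(x)\subseteq\{a:a>x\}$, for $x\in L$, with*
$$|A_j(x)|\le n^{1/j}\ln n$$
*and the following property. If $z_0<z_1<\dots<z_s$, and for each $i<s$ no element of $A_j(z_i)$ is $\le z_{i+1}$, then $s\le j-1$.*

*Proof.* Put $p=n^{-1/j}\in(0,1)$. For $A\subseteq\{a:a>x\}$ define
$$U(x,A)=\{m\ge x:\ a\not\le m\text{ for all }a\in A\},$$
$$\Phi(x,A)=(1-p)^{-|A|}\,|U(x,A)|.$$
Let $\Phi(x)=\min_A\Phi(x,A)$, and let $A_j(x)$ be a minimizer of largest cardinality.

We always have $x\in U(x,A)$, and $\Phi(x,\varnothing)\le n$. Hence
$$1\le e^{p|A_j(x)|}\le(1-p)^{-|A_j(x)|}\le\Phi(x)\le n .$$
This gives the bound on $|A_j(x)|$.

Write $A=A_j(x)$ and $U=U(x,A)$. Suppose that $x'\in U$ and $x'>x$, and put $U'=\{m\in U:m\ge x'\}$. Since $x'\notin A$, the set $A\cup\{x'\}$ is larger than $A$, so it is not a minimizer. Thus
$$(1-p)^{-1}(|U|-|U'|)>|U|,\qquad\text{that is,}\qquad|U'|<p|U|.$$

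Let $A'=\{a\vee x':a\in A\}$. Its elements are strictly above $x'$, because $x'\in U$. Moreover, $|A'|\le|A|$ and $U(x',A')=U'$. Therefore
$$\Phi(x')\le(1-p)^{-|A|}|U'|<p\,\Phi(x).$$

For a chain as in the statement with $s\ge1$, it follows that
$$1\le\Phi(z_s)<p^s\,\Phi(z_0)\le n^{1-s/j}.$$
Hence $s<j$. ∎

Let $A_j^*(y)\subseteq\{c:c<y\}$ be the sets given by Lemma 4 for the opposite lattice.

**Levels and descents.** Fix $r\ge1$ and put $\rho=\lceil r/2\rceil$. For a pair $x<y$, a *$j$-witness* is either

* an element $a\in A_j(x)$ with $a\le y$, or
* an element $c\in A_j^*(y)$ with $c\ge x$.

A $1$-witness always exists, by Lemma 4 with $j=1$. The *level* of $(x,y)$ is the largest $j\le\rho$ for which a $j$-witness exists.

For each pair $x<y$, fix one witness for its level, together with its kind. Define the *children* of $(x,y)$ as follows.

* If the witness is $a$, they are the pairs $(x,z)$ with $x\le z<y$ and $z\vee a=y$. Passing to such a child is a *top step*.
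* If the witness is $c$, they are the pairs $(z,y)$ with $x<z\le y$ and $z\wedge c=x$. Passing to such a child is a *bottom step*.

A *descent* is a sequence $(x_0,y_0),\dots,(x_r,y_r)$ in which each pair is a child of the preceding one and $x_r=y_r$. Step $t$ leads from $(x_t,y_t)$ to $(x_{t+1},y_{t+1})$. Its level $\ell_t$ is the level of $(x_t,y_t)$.

Applying Lemma 2 a total of $r$ times shows that $b_r(x,y)$ is at most the number of descents starting at $(x,y)$. Thus
$$T_r(L)\le\#\{\text{descents}\}.\tag{4}$$

**Lemma 5.** *Every descent satisfies $\sum_{t=0}^{r-1}1/\ell_t\le2+2\ln r$.*

*Proof.* We claim that for $1\le j\le\rho$, at most $2j$ steps have level at most $j$. For $j=\rho$ this holds because $r\le2\rho$.

Let $j<\rho$, and let $t_1<\dots<t_s$ be the bottom steps of level at most $j$. Then
$$x_{t_1}<x_{t_2}<\dots<x_{t_s}<x_r .$$
The pair $(x_{t_i},y_{t_i})$ has no $(j+1)$-witness, and $x_r=y_r\le y_{t_i}$. So no element of $A_{j+1}(x_{t_i})$ is $\le x_r$. Lemma 4, applied to the displayed chain, gives $s\le j$. Dually, at most $j$ top steps have level at most $j$. This proves the claim.

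It follows that the $u$-th smallest level is at least $\lceil u/2\rceil$. Hence
$$\sum_t\frac1{\ell_t}\le2\sum_{j=1}^{\rho}\frac1j\le2+2\ln r.\qquad∎$$

**Counting descents.** There are $n$ choices for the final element $x_r=y_r$. There are at most $(2\rho)^r\le(r+1)^r$ choices for the kinds and levels of the steps. Fix these data, with levels satisfying Lemma 5, and reconstruct the descent backwards.

Suppose $(x_{t+1},y_{t+1})$ is known.

* For a top step, $x_t=x_{t+1}$ and $y_t=y_{t+1}\vee a$ for some $a\in A_{\ell_t}(x_{t+1})$.
* For a bottom step, $y_t=y_{t+1}$ and $x_t=x_{t+1}\wedge c$ for some $c\in A^*_{\ell_t}(y_{t+1})$.

In either case there are at most $n^{1/\ell_t}\ln n$ possibilities for $(x_t,y_t)$. By (4) and Lemma 5,
$$T_r(L)\le n\,(r+1)^r\,n^{2+2\ln r}(\ln n)^r .$$
This is the first assertion of Theorem A.

Put $\lambda=\log_2n\ge1$. By Lemma 3, $T_r(L)=0$ for $r>\lambda$. For $1\le r\le\lambda$ we have $\ln r\le\log_2\lambda$ and
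$$\big((r+1)\ln n\big)^r\le(2\lambda^2)^\lambda=n^{1+2\log_2\lambda}.$$
Thus $T_r(L)\le n^{4+4\log_2\lambda}$. This also holds for $T_0(L)=n$. Summing over at most $\lambda+1\le n$ values of $r$ completes the proof. ∎

## 4. Proof of Theorem C

### The upper bound

Work in the lcm-lattice of $I$. Suppose that $d\ge1$ and $b_{d+1}(\hat0,y)\ne0$. By (2), there is $a<y$ with $b_d(\hat0,a)\ge1$. Since $d\ge1$, we have $a>\hat0$. Applying (2) with this $a$ gives
$$b_{d+1}(\hat0,y)\le\sum_{\substack{z<y\\z\vee a=y}}b_d(\hat0,z)\le\sum_{\substack{\{z,z'\},\ z\ne z'\\z\vee z'=y}}b_d(\hat0,z)\,b_d(\hat0,z').$$
Summing over $y$ and using (1) gives $\beta_{d+1}\le\binom{\beta_d}2$.

### The starting resolution

Put $h=2s+d+1$. Let $\Delta$ be the boundary complex of the cyclic $2s$-polytope with vertex set $[h]$. It is a $(2s-1)$-sphere in which every set of at most $s$ vertices is a face.

Let $J\subset R=\Bbbk[x_1,\dots,x_h]$ be its Stanley–Reisner ideal. Then $R/J$ is Gorenstein of codimension $d+1$. Let $G$ be its minimal multigraded resolution. The labels of $G$ are squarefree, and we write $D(e)\subseteq[h]$ for the support of the label of a cell $e$.

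The resolution $G$ is pure [TH]. More precisely:

* a cell of rank $i$, with $1\le i\le d$, has $|D(e)|=s+i$;
* there is one cell of rank $d+1$, and it has $D(e)=[h]$.

Here is a short verification. Hochster's formula says that the number of cells of rank $i$ with $D(e)=W$ is $\dim\widetilde H_{|W|-i-1}(\Delta_W)$. For nonempty $W$, the property of $\Delta$ above gives $\widetilde H_j(\Delta_W)=0$ for $j\le s-2$. If also $W\ne[h]$, Alexander duality gives vanishing for $j\ge s$, so $|W|=s+i$. The set $W=[h]$ contributes exactly one cell, of rank $d+1$. There is no other cell of that rank because $R/J$ is Gorenstein.

Put $\gamma_i=\operatorname{rank}G_i$.

### Gluing copies of the poset

Take one copy of the poset of $G$ for each word $w\in[q]^h$. Identify two copies of a cell $e$ when their words agree on $D(e)$. This is analogous to the inflation of a simplicial complex [BWW].

The resulting chain complex $C$ has cells $(e,\ell)$, where $\ell:D(e)\to[q]$ and the rank is that of $e$. Its differential is
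$$\partial(e,\ell)=\sum_fc_{ef}\,\big(f,\ell|_{D(f)}\big),$$
where $f$ runs over the facets of $e$ in $G$. We have $\partial^2=0$ because this holds in $\overline G$.

**Lemma 6.** *$H_i(C)=0$ for $i\le d$, and $H_{d+1}(C)\ne0$.*

*Proof.* Let $V=\Bbbk^q$, and let $\epsilon:V\to\Bbbk$ be the sum of the coordinates. Then
$$C=\bigoplus_e\Bbbk e\otimes V^{\otimes D(e)},$$
and restricting $\ell$ corresponds to applying $\epsilon$ to the omitted tensor factors.

Choose a basis $v_0,\dots,v_{q-1}$ of $V$ with $\epsilon(v_0)=1$ and $\epsilon(v_j)=0$ for $j>0$. This gives a basis of $C$ indexed by pairs $[e,g]$, where $g:[h]\to\{0,\dots,q-1\}$ has support contained in $D(e)$. In this basis,
$$\partial[e,g]=\sum_{f:\ D(f)\supseteq\operatorname{supp}g}c_{ef}\,[f,g].$$
So $C$ is a direct sum of complexes $C_g$, one for each $g$.

Let $W=\operatorname{supp}g$. The vector space dual of $C_g$ is the strand of $\operatorname{Hom}_R(G,R)$ in multidegree $-\mathbf 1_W$. Indeed, the dual generator $e^*$ contributes to this strand exactly when $D(e)\supseteq W$.

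Since $R/J$ is Cohen–Macaulay of codimension $d+1$, we have $\operatorname{Ext}^i_R(R/J,R)=0$ for $i\le d$. This proves the vanishing. If $W=[h]$, then $C_g$ is a single copy of $\Bbbk$ in rank $d+1$, so $H_{d+1}(C)\ne0$. ∎

Adjoin $C_{d+2}=\ker(\partial:C_{d+1}\to C_d)$, with any basis and with the inclusion as its differential. The resulting complex $C^+$ is exact.

### Labels

Let $S=\Bbbk[t_w:w\in[q]^h]$. Label the cell $(e,\ell)$ by
$$m(e,\ell)=\prod_{w:\ w|_{D(e)}\ne\ell}t_w,$$
and label each cell of rank $d+2$ by the product of all the variables.

The label of a facet divides the label of its cell. So these labels define a multigraded free complex $F$ with $\overline F=C^+$ and $F_0=S$. Let $I$ be the squarefree ideal generated by the labels in rank $1$.

We check the acyclicity criterion. Given a monomial $u$, let $\Omega=\{w:t_w\nmid u\}$. If $\Omega$ is empty, then $\overline F_{\le u}=C^+$, which is exact.

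Otherwise, choose $w_0\in\Omega$, and let $E\subseteq[h]$ be the set of coordinates on which all words of $\Omega$ agree. No label of rank $d+2$ divides $u$. The label $m(e,\ell)$ divides $u$ if and only if every word of $\Omega$ extends $\ell$. This means that
$$D(e)\subseteq E\qquad\text{and}\qquad\ell=w_0|_{D(e)}.$$
Hence $\overline F_{\le u}\cong\overline G_{\le x^E}$, where $x^E=\prod_{i\in E}x_i$. This complex is exact in positive ranks.

Therefore $F$ resolves $S/I$. Since $\deg m(e,\ell)=q^h-q^{h-|D(e)|}$, the labels in ranks $0,1,\dots,d+2$ have degrees
$$0<q^h-q^{h-s-1}<\dots<q^h-q^{h-s-d}<q^h-1<q^h .$$
So $F$ is minimal and pure, and $\operatorname{pd}I=d+1$. Each cell $e$ of $G$ gives $q^{|D(e)|}$ cells of $F$, which yields the stated Betti numbers.

### Conclusion

As $q\to\infty$,
$$\frac{\log\beta_{d+1}}{\log\beta_d}\longrightarrow\frac{2s+d+1}{s+d}.$$
For $d\ge2$ this limit exceeds $(d+1)/d$. Thus for large $q$ the Betti sequence violates the Kruskal–Katona theorem. The limit tends to $2$ as $s\to\infty$, so the exponent in part 1 is best possible. ∎

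**Example.** For $d=2$ and $s=1$, the complex $\Delta$ is a pentagon and $\gamma_1=\gamma_2=5$. The Betti sequence of $I$ is
$$\big(5q^2,\ 5q^3,\ q^5,\ q^5-5q^3+5q^2-1\big).$$
A graph with $N$ edges has at most $(2N)^{3/2}/6$ triangles. For $q\ge28$ we have $q^5>(10q^3)^{3/2}/6$, so this sequence is not an $f$-vector.

## 5. Proof of Theorem B

Let $M$ be a simple matroid with $n$ flats. Submodularity of the rank function gives
$$\operatorname{cl}X\cap\operatorname{cl}X'=\operatorname{cl}(X\cap X')\qquad\text{whenever }X\cup X'\text{ is independent}.\tag{5}$$
For an independent set $X$ and $e\in X$, define
$$P(X,e)=\operatorname{cl}X\setminus\operatorname{cl}(X-e),\qquad\omega(X)=\prod_{e\in X}|P(X,e)|.$$
For a flat $Z$, let $N(Z)$ be its number of bases.

**Step 1: $N(\operatorname{cl}X)\le\omega(X)$.** Let $B$ be a basis of $\operatorname{cl}X$. For $X'\subseteq X$, equation (5) gives
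$$\bigcup_{e\in X'}P(X,e)=\operatorname{cl}X\setminus\operatorname{cl}(X\setminus X').$$
This set contains at least $|X'|$ elements of $B$. By Hall's marriage theorem, $B$ is a system of distinct representatives of the sets $P(X,e)$. There are at most $\omega(X)$ such systems.

**Step 2: if $Y$ is independent and $X\subseteq Y$, then**
$$\prod_{e\in Y\setminus X}|P(X+e,e)|\le n.\tag{6}$$
Choose $f_e\in P(X+e,e)$ for each $e\in Y\setminus X$. By the exchange property, $\operatorname{cl}(X+f_e)=\operatorname{cl}(X+e)$. So $X\cup\{f_e:e\in Y\setminus X\}$ spans $\operatorname{cl}Y$. It has at most $|Y|$ elements, and is therefore independent.

Let $Z=\operatorname{cl}\{f_e:e\in Y\setminus X\}$. By (5) and simplicity,
$$Z\cap\operatorname{cl}(X+e)=\operatorname{cl}\{f_e\}=\{f_e\}.$$
Thus the flat $Z$ determines all the choices $f_e$. This proves (6).

**Step 3: averaging.** Fix an independent set $Y$. Multiplying (6) over all $X\subseteq Y$ and reindexing gives
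$$\prod_{X\subseteq Y}\omega(X)=\prod_{X\subseteq Y}\ \prod_{e\in Y\setminus X}|P(X+e,e)|\le n^{2^{|Y|}}.$$
Hence some $X\subseteq Y$ satisfies $\omega(X)\,\omega(Y\setminus X)\le n^2$.

By Step 1, $Y$ is then the union of a basis of $Z$ and a basis of $Z'$, for two flats with $N(Z)N(Z')\le n^2$. There are at most $n^2$ such pairs of flats, and each accounts for at most $n^2$ sets $Y$. So $M$ has at most $n^4$ independent sets.

By the Whitney–Rota theorem [Ro], $\sum_y|\mu(\hat0,y)|$ counts the sets containing no broken circuit. These sets are independent, which gives the bound for geometric lattices.

Finally, fix $m$ and let $q\to\infty$ through prime powers. The projective geometry of rank $2m$ over $\mathbb F_q$ has $\Theta(q^{m^2})$ flats and $\Theta(q^{2m(2m-1)})$ bases. The ratio of these exponents is $4-2/m$, so the exponent $4$ for independent sets cannot be lowered. ∎

## References

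* [BS] D. Bayer and B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. 502 (1998).
* [BW] A. Björner and J. W. Walker, *A homotopy complementation formula for partially ordered sets*, European J. Combin. 4 (1983).
* [BWW] A. Björner, M. Wachs and V. Welker, *Poset fiber theorems*, Trans. Amer. Math. Soc. 357 (2005).
* [CT] T. B. P. Clark and A. B. Tchernev, *Minimal free resolutions of monomial ideals and of toric rings are supported on posets*, Trans. Amer. Math. Soc. 371 (2019).
* [GMPST] X. Goaoc, J. Matoušek, P. Paták, Z. Safernová and M. Tancer, *Simplifying inclusion–exclusion formulas*, Combin. Probab. Comput. 24 (2015); arXiv:1207.2591.
* [GPW] V. Gasharov, I. Peeva and V. Welker, *The lcm-lattice in monomial resolutions*, Math. Res. Lett. 6 (1999).
* [HKM] T. Hibi, K. Kimura and S. Murai, *Betti numbers of chordal graphs and $f$-vectors of simplicial complexes*, J. Algebra 323 (2010); arXiv:0907.4839.
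* [Ko] D. N. Kozlov, *Maximizing the Möbius function of a poset and the sum of the Betti numbers of the order complex*, Combinatorica 19 (1999).
* [Me] R. Meshulam, *On the homological dimension of lattices*, Order 25 (2008).
* [PV] I. Peeva and M. Velasco, *Frames and degenerations of monomial resolutions*, Trans. Amer. Math. Soc. 363 (2011).
* [Ro] G.-C. Rota, *On the foundations of combinatorial theory I. Theory of Möbius functions*, Z. Wahrscheinlichkeitstheorie 2 (1964).
* [St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
* [TH] N. Terai and T. Hibi, *Computation of Betti numbers of monomial ideals associated with cyclic polytopes*, Discrete Comput. Geom. 15 (1996).
* [Zi] G. M. Ziegler, *Posets with maximal Möbius function*, J. Combin. Theory Ser. A 56 (1991).
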